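\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\tO}{\widetilde{O}}

\title{Efficient Code and CSP Sparsification via the Pigeonhole Principle}
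\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparsifier of a code is a reweighted subset of its coordinates that approximately preserves the weight of every codeword. Khanna, Putterman and Sudan (STOC 2025) proved that codes over finite fields and Abelian groups have near-linear size sparsifiers that can be found in polynomial time. They deduced the same for every CSP whose predicate is affine over an Abelian group.

We give a short proof of this theorem. Our algorithm sorts the coordinates by weight, sets aside the pivots of several rounds of Gaussian elimination, keeps a random half of the other coordinates, and repeats. Its analysis consists of the pigeonhole principle, Hoeffding's inequality and summation by parts. It uses no random contractions, no dense subcodes and no weight classes. For a code with $n$ generators and arbitrary weights, the sparsifier has size $O(n\log(n/\eps)/\eps^2)$ over any finite field, and size $\tO(n\log^2|A|/\eps^2)$ over a finite Abelian group $A$.
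\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the efficient sparsification theorem of Khanna, Putterman and Sudan~\cite{KPS25}. We first recall the problem, and then state what we prove.

\subsection{CSP sparsification}

Fix a predicate $P:\zo^r\to\zo$. An instance of $\CSP(P)$ has $n$ Boolean variables and $m$ constraints with nonnegative weights. Each constraint applies $P$ to a sequence of $r$ variables, with repetitions allowed. The value of an assignment is the total weight of the constraints it satisfies. A \emph{$(1\pm\eps)$-sparsifier} is a reweighted subset of the constraints that preserves the value of every assignment up to a factor $1\pm\eps$. We call $\CSP(P)$ \emph{$(\eps,s)$-efficiently sparsifiable} if a randomized polynomial-time algorithm finds, with high probability, such a sparsifier with at most $s$ constraints. The problem is due to Kogan and Krauthgamer~\cite{KK15}, and generalizes the cut sparsification of Bencz\'ur and Karger~\cite{BK96}.

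\subsection{Motivation}

When $P$ says that a linear form is nonzero, the satisfied constraints form the support of a codeword. This led to the notion of code sparsification~\cite{KPS24}, which covers cuts in graphs and hypergraphs, XOR constraints, and Cayley graphs over $\F_2^n$. The algorithmic theorem of~\cite{KPS25} is therefore a basic tool. Its proof is long, largely because it first builds a decomposition that is only shown to exist and then has to approximate it. Our aim is a proof that fits in one lecture.

\subsection{Our Results}

The statements in this subsection are those of~\cite{KPS25}. Throughout, $\eps\in(0,1)$, and $\tO(f)$ hides factors polylogarithmic in $f$ and $n$. Code sparsifiers are defined formally in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:field}
Given a linear code $C\subseteq\F_q^m$ of dimension $n$, a $(1\pm\eps)$-sparsifier of size $\tO(n/\eps^2)$ can be computed with high probability in time $\mathrm{poly}(n,m,\log q)$. The size bound is independent of $m$ and $q$.
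\end{theorem}

Let $A$ be an Abelian group, possibly infinite. Say that $P$ has \emph{degree $\ell$ over $A$} if there are coefficients $a_S\in A$ such that, for all $y\in\zo^r$,
\[
P(y)=1\iff Q(y):=\sum_{S\subseteq[r],\,|S|\le\ell}a_S\,y^S\ne0,
\qquad\text{where } y^S=\prod_{i\in S}y_i .
\]
The case $\ell=1$ is that of \emph{affine Abelian} predicates.

\begin{theorem}\label{thm:csp}
If $P$ has degree $\ell$ over an Abelian group $A$, then $\CSP(P)$ is
\[
\bigl(\eps,\ \tO(n^\ell\min(r^{4\ell},\log^2|A|)/\eps^2)\bigr)\text{-efficiently sparsifiable.}
\]
\end{theorem}

For completeness we also derive the two main classifications of~\cite{KPS25}. A symmetric predicate is \emph{periodic} if the set of Hamming weights on which it vanishes has the form $(c+d\Z)\cap[0,r]$ for integers $c,d$.

\begin{corollary}\label{cor:sym}
Let $P$ be symmetric. If $P$ is periodic, $\CSP(P)$ is $(\eps,\tO(n/\eps^2))$-efficiently sparsifiable. Otherwise some instances need sparsifiers of size $\Omega(n^2)$.
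\end{corollary}

\begin{corollary}\label{cor:nontrivial}
If $|P^{-1}(1)|\ne1$, then $\CSP(P)$ is $(\eps,\tO_r(n^{r-1}/\eps^2))$-efficiently sparsifiable. Otherwise some instances need sparsifiers of size $\Omega_r(n^r)$.
\end{corollary}

\subsection{Technical Theorem}

All of these follow from one statement, which treats fields and groups together. The alphabet $A$ is either a finite field or a nontrivial finite Abelian group, and we set
\[
\lambda=1\ \text{ in the field case},\qquad \lambda=\log_2|A|\ \text{ in the group case}.
\]

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that takes $n$ generators of a code $C\subseteq A^m$, nonnegative weights $w$, and $\eps,\delta\in(0,1)$. With probability at least $1-\delta$ it returns a $(1\pm\eps)$-sparsifier of $(C,w)$ of size
\[
O\!\left(\frac{n\lambda^2}{\eps^2}\,\log\frac{2n\lambda}{\eps\delta}\right).
\]
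\end{theorem}

Theorem~\ref{thm:field} is the field case with $\delta=1/\mathrm{poly}(n)$. Our contribution is the proof, and we do not claim to improve the best known size bounds.

\paragraph{Organization:}
Section~\ref{sec:overview} compares the argument with earlier ones, and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:count} and~\ref{sec:sparsify} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:csp} deduces Theorem~\ref{thm:csp}, and Section~\ref{sec:class} deduces the corollaries.

\section{An Overview of Techniques}\label{sec:overview}

\subsection{Previous work}

Random sampling preserves all codeword weights if the code has few light codewords. The proof in~\cite{KPS25}, which builds on~\cite{KPS24}, reaches and exploits this situation in four steps.
\begin{enumerate}
\item A random contraction process shows that a code with no dense subcode has few light codewords.
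\item Densest subcodes are removed one at a time. A separate argument shows that sufficiently many disjoint spanning sets, which are easy to compute, cover all the removed coordinates.
\item A branching recursion of depth $\log\log m$ sparsifies unweighted codes.
\item Weighted codes are split into weight classes, which are separated by contraction and made unweighted by duplicating coordinates. The whole procedure is then run a second time to remove the dependence on $m$.
\end{enumerate}

Several other routes are known. Quanrud's efficient quotient sparsification~\cite{Qua24} applies to matroids, and hence to linear codes. It goes through a strength decomposition and a counting bound for quotients of submodular functions. Brakensiek and Guruswami~\cite{BG25} proved existence theorems for arbitrary set systems, which were sharpened or reproved in~\cite{LMW26,KPS26}. Brakensiek, Guruswami and Putterman~\cite{BGP26} gave a much simpler proof for weighted set systems, again by contraction and decomposition. These results are more general than ours and depend better on $|A|$, but the existence theorems do not address running time polynomial in the size of a generating matrix. Finally, Basu, Kothari, Meka and Tudose~\cite{BKMT26} obtain the optimal size $O(n/\eps^2)$ over $\F_2$. Their short argument relies on two convex-geometric theorems of Reis and Rothvoss~\cite{RR26}, and their algorithm takes time $2^{O(n)}$.

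\subsection{A direct argument}

We keep the disjoint spanning sets of~\cite{KPS25} and observe that they give the counting bound on their own. Suppose $k$ of them have been set aside. A codeword of weight $h$ has at most $h/k$ nonzero entries in one of them, and these entries determine the codeword on all the remaining coordinates. This replaces steps 1 and 2.

If the spanning sets are chosen greedily from left to right, the same bound holds on every prefix of the coordinates. After sorting, any weight vector is a nonnegative combination of indicators of prefixes. So arbitrary weights cost only a union bound over $m$ prefixes, and steps 3 and 4 become a single loop.

Each ingredient has a precedent. Setting aside spanning forests goes back to Nagamochi and Ibaraki~\cite{NI92}. Peeling, sampling at a constant rate and repeating is the scheme of Koutis and Xu~\cite{KX16} for graphs, and Abraham et al.~\cite{ADKKP16} run it with maximum spanning forests. The averaging step appears in Karger's tree-packing bound on the number of small cuts~\cite{Kar00}, and in the Brouwer--Zimmermann minimum distance algorithm (see~\cite{Gra06}). Dughmi, Kalayci and Patel~\cite{DKP22} analyze peeled maximum-weight bases through prefixes, for a stochastic packing problem. The geometric summation of errors is standard, and is used for example in~\cite{BKMT26}. What we add is that these ideas together suffice for codes, over fields and groups alike.

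\section{Preliminaries}\label{sec:prelim}

A \emph{code} $C\subseteq A^m$ is a subspace in the field case and a subgroup in the group case. In the group case $A$ is given as $\Z_{q_1}\times\dots\times\Z_{q_u}$. The code is given by $n\ge1$ generators, and so is its restriction to any set of coordinates.

For $c\in C$ and $w\in\R_{\ge0}^m$, let $\supp(c)=\{i:c_i\neq0\}$ and $\wt_w(c)=\sum_{i\in\supp(c)}w_i$. An unweighted code has $w=(1,\dots,1)$.

\begin{definition}
A \emph{$(1\pm\eps)$-sparsifier} of $(C,w)$ is a vector $w'\in\R_{\ge0}^m$ with $\supp(w')\subseteq\supp(w)$ such that $|\wt_{w'}(c)-\wt_w(c)|\le\eps\,\wt_w(c)$ for every $c\in C$. Its \emph{size} is $|\supp(w')|$.
\end{definition}

We use two textbook results. The second is needed only for the running time.

\begin{fact}[Hoeffding~\cite{Hoe63}]\label{fact:hoeffding}
If $X$ is a sum of at most $h$ independent uniform signs and $\eta>0$, then $\Pr[|X|>\eta h]\le2e^{-\eta^2h/2}$.
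\end{fact}

\begin{fact}[\cite{KB79}; see also {\cite[Chapter 5]{Sch86}}]\label{fact:hnf}
Given generators of a full-rank lattice $\Lambda\subseteq\Z^d$, one can compute in polynomial time a triangular basis of $\Lambda$ (Hermite normal form) and an isomorphism from $\Z^d/\Lambda$ to a product of cyclic groups (Smith normal form).
\end{fact}

\section{A Counting Bound for Codes}\label{sec:count}

In this section we set aside a few coordinates, and show that light codewords leave few patterns on the others. Fix a code $C\subseteq A^m$ with $n$ generators, where $m\ge2$.

\begin{definition}
For $I\subseteq[m]$, the set of \emph{pivots} of $I$ is
\[
\Piv(I)=\{\min(\supp(c)\cap I)\ :\ c\in C,\ \supp(c)\cap I\neq\emptyset\}.
\]
\end{definition}

\begin{claim}\label{clm:pivots}
The set $\Piv(I)$ has at most $n\lambda$ elements and can be computed in polynomial time.
\end{claim}

\begin{proof}
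Let $C_i$ be the subcode of words that vanish on $I\cap[i]$. Then $C=C_0\supseteq C_1\supseteq\cdots$, and $i$ is a pivot exactly when $C_i\ne C_{i-1}$. Over a field, each such step lowers the dimension, which starts at $n$ or less. Over a group, each such step at least halves the order, which starts at $|A|^n=2^{n\lambda}$ or less.

Over a field, Gaussian elimination finds the pivots. Over a group, take the preimage of $C|_I$ in $\Z^{I\times[u]}$, with positions ordered lexicographically. This lattice is generated by lifts of the $n$ generators and the vectors $q_pe_{(i,p)}$. In a triangular basis, the diagonal entry at $(i,p)$ generates the $(i,p)$-entries of the lattice vectors that vanish at all earlier positions. So $i$ is a pivot exactly when, for some $p$, this entry is not divisible by $q_p$.
\end{proof}

Given an integer $k\ge1$, we remove the pivots $k$ times:
\begin{equation}\label{eq:peel}
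I_1=[m],\qquad T_j=\Piv(I_j),\qquad I_{j+1}=I_j\setminus T_j\quad(1\le j\le k),\qquad R=I_{k+1}.
\end{equation}
The sets $T_1,\dots,T_k,R$ partition $[m]$. For all $j\in[k]$ and $t\in[m]$,
\begin{equation}\label{eq:star}
\text{a codeword that vanishes on $T_j\cap[t]$ also vanishes on $R\cap[t]$.}
\end{equation}
Indeed, $R\subseteq I_j$. So if $c$ is nonzero somewhere in $R\cap[t]$, its first nonzero position in $I_j$ lies in $T_j\cap[t]$.

\begin{lemma}[Counting bound]\label{lem:count}
Let $\calF_h$ be the family of all nonempty sets $\supp(c)\cap R\cap[t]$, where $c\in C$ and $t\in[m]$ satisfy $|\supp(c)\cap[t]|=h$. Then $\calF_h$ is empty for $h<k$, and $|\calF_h|\le m^{3\lambda h/k}$ for $h\geq k$.
\end{lemma}

\begin{proof}
Let $a=\lfloor h/k\rfloor$, and let $c$ and $t$ define a member of $\calF_h$. By~\eqref{eq:star}, $\supp(c)$ meets each of the $k$ disjoint sets $T_j\cap[t]$. Hence $h\ge k$, and by the pigeonhole principle there is a $j$ for which
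\[
U=\supp(c)\cap T_j\cap[t]\qquad\text{satisfies}\qquad 1\le|U|\le a .
\]
There are at most $m\cdot m^a$ choices of $(t,U)$, and $U$ determines $j$.

Fix such a choice, and consider the codewords $x$ that vanish on $(T_j\cap[t])\setminus U$. Their restrictions to $R\cap[t]$ form a code $D$, which contains the restriction of $c$. Applying~\eqref{eq:star} to differences shows that $x|_U$ determines $x|_{R\cap[t]}$. Therefore $|D|\le|A|^a$.

It follows that the nonzero words of $D$ have at most $m^{\lambda a}$ distinct supports. Over a group this is immediate, as $|A|^a=2^{\lambda a}$. Over a field we have $\dim D\le a$, so the coordinate functionals on $D$ that vanish at a nonzero word $y$ span a space of dimension less than $a$. Choose a basis of that space from among them. A coordinate vanishes at $y$ exactly when its functional lies in the span of this basis. So the basis determines $\supp(y)$, and there are at most $1+m+\dots+m^{a-1}\le m^a$ possibilities.

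Altogether, $|\calF_h|\le m^{1+a+\lambda a}\le m^{3\lambda h/k}$.
\end{proof}

\section{Sparsifying Codes}\label{sec:sparsify}

We first discard a quarter of the coordinates at the price of a small error, and then iterate.

\subsection{A Single Round}

\begin{algorithm}[H]
\caption{Reduce$(C,w)$, for $m\ge2n\lambda$ coordinates of positive weight}
Reorder the coordinates so that $w_1\ge w_2\ge\dots\ge w_m$.\\
Compute $R$ as in~\eqref{eq:peel}, with $k=\lfloor m/(2n\lambda)\rfloor$.\\
Draw independent uniform signs $\sigma_i\in\{\pm1\}$ for $i\in R$, and set $\sigma_i=0$ for $i\notin R$.\\
If $\sum_i\sigma_i>0$, replace $\sigma$ by $-\sigma$.\\
\Return{the weights $w'_i=(1+\sigma_i)w_i$.}
\end{algorithm}

\begin{lemma}\label{lem:round}
The output $w'$ has at most $3m/4$ nonzero entries. For any $\delta\in(0,1)$, with probability at least $1-2\delta/m^2$ it is a $(1\pm\eta)$-sparsifier of $(C,w)$, where
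\[
\eta=\eta(m)=\sqrt{\frac{48\,n\lambda^2\ln(m/\delta)}{m}} .
\]
\end{lemma}

\begin{proof}
By Claim~\ref{clm:pivots}, $|R|\ge m-kn\lambda\ge m/2$. At least half of $R$ receives weight $0$, which gives the size bound.

Write $\sigma(S)=\sum_{i\in S}\sigma_i$ and $S_t(c)=\supp(c)\cap[t]$. We claim that, with the stated probability,
\begin{equation}\label{eq:disc}
|\sigma(S_t(c))|\le\eta\,|S_t(c)|\qquad\text{for all $c\in C$ and $t\in[m]$.}
\end{equation}
Negating $\sigma$ does not affect this event, so we may ignore line 4. Since $\sigma$ vanishes outside $R$, the event fails only if $|\sigma(F)|>\eta h$ for some $h$ and some $F\in\calF_h$. Each such $F$ has at most $h$ elements. Also $k\ge m/(4n\lambda)$, so $\eta^2/2\ge6\lambda\ln(m/\delta)/k$. By Lemma~\ref{lem:count} and Fact~\ref{fact:hoeffding}, the failure probability is at most
\[
\sum_{h=k}^m m^{3\lambda h/k}\cdot2\left(\frac{\delta}{m}\right)^{6\lambda h/k}
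=2\sum_{h=k}^m\left(\frac{\delta^2}{m}\right)^{3\lambda h/k}\le\frac{2\delta}{m^2}.
\]

Now assume~\eqref{eq:disc}. Put $w_{m+1}=0$, so that $w_i=\sum_{t\ge i}(w_t-w_{t+1})$ with every term nonnegative. For every $c\in C$,
\[
|\wt_{w'}(c)-\wt_w(c)|
=\Bigl|\sum_{t=1}^m(w_t-w_{t+1})\,\sigma(S_t(c))\Bigr|
\le\eta\sum_{t=1}^m(w_t-w_{t+1})\,|S_t(c)|
=\eta\,\wt_w(c).\qedhere
\]
\end{proof}

\subsection{Final Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\lceil Kn\lambda^2\eps^{-2}\ln(2n\lambda/(\eps\delta))\rceil$, where $K$ is a large absolute constant. In particular $s\ge\max(3,2n\lambda)$. While more than $s$ weights are nonzero, delete the coordinates of weight zero and apply Reduce. The output has size at most $s$. There are $O(\log m)$ rounds, each with at most $m$ pivot computations, and weights are only compared, doubled or set to zero. So the running time is polynomial.

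Let $m_0<m_1<\cdots$ be the numbers of coordinates at the start of the rounds, listed from the last round to the first. Then $m_i>(4/3)^is$. Apply Lemma~\ref{lem:round} to each round, conditioned on the earlier rounds. The probability that some round fails is at most $\sum_{x>s}2\delta/x^2\le\delta$.

The function $\eta(x)$ is decreasing for $x\ge3$, and $\ln((4/3)^is/\delta)\le(i+1)\ln(s/\delta)$. Hence
\[
\sum_i\eta(m_i)\le\eta(s)\sum_{i\ge0}\sqrt{(i+1)(3/4)^i}=O(\eta(s))=O\Bigl(\eps\sqrt{(\ln K)/K}\Bigr).
\]
This is at most $\eps/2$ once $K$ is large enough. So if no round fails, the weight of each codeword is multiplied by at least $\prod_i(1-\eta(m_i))\ge1-\eps/2$, and by at most $\prod_i(1+\eta(m_i))\le e^{\eps/2}\le1+\eps$.
\end{proof}

\section{Sparsifying Predicates over Abelian Groups}\label{sec:csp}

We now pass from codes to CSPs. As in~\cite{KPS25}, we use one generator per monomial, and we replace a large or infinite group using the lattice spanned by the unsatisfying assignments. The next lemma makes this replacement without dual lattices.

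\begin{lemma}\label{lem:lattice}
Let $\Lambda_0\subseteq\Z^d$ be generated by a set $V\subseteq\zo^d$. There is a lattice $\Lambda\subseteq\Z^d$ of index at most $(d!+1)^{d+1}$ with $\Lambda\cap\zo^d=\Lambda_0\cap\zo^d$.
\end{lemma}

\begin{proof}
Extend a maximal linearly independent subset of $V$ to a basis $B$ of $\Q^d$ by adding unit vectors $e_j$, $j\in J$. Let $N=d!+1$, and let $\Lambda$ be generated by $V$ and the vectors $Ne_j$, $j\in J$. A $d\times d$ matrix with entries in $\zo$ has determinant at most $d!$ in absolute value. So the index of $\Lambda$ is at most $N^{|J|}|\det B|\le N^{d+1}$.

Clearly $\Lambda_0\subseteq\Lambda$. Conversely, write $v\in\Lambda\cap\zo^d$ as $v_0+\sum_{j\in J}Nz_je_j$, with $v_0\in\Lambda_0$ and $z_j\in\Z$. Then $Nz_j$ is the coefficient of $e_j$ when $v$ is expanded in the basis $B$. Cramer's rule gives $|Nz_j|\le d!<N$. So every $z_j$ is zero, and $v\in\Lambda_0$.
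\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
We may assume that $P$ is not identically zero, so the groups below are nontrivial.

Suppose first that $A$ is finite. Substitute the variables of the $j$th constraint into $Q$ and use $x_i^2=x_i$. This gives a polynomial $\sum_S g_{S,j}\,x^S$, where $S$ ranges over subsets of $[n]$ of size at most $\ell$. Let $C\subseteq A^m$ be generated by the vectors $g_S=(g_{S,j})_{j\in[m]}$, of which there are at most $n^\ell+1$. An assignment $x$ satisfies exactly the constraints in the support of the codeword $\sum_Sx^Sg_S$. So any sparsifier of $C$, weighted by the constraint weights, is a sparsifier of the instance. Theorem~\ref{thm:main} finds one of size $\tO(n^\ell\log^2|A|/\eps^2)$.

Now let $A$ be arbitrary. For $y\in\zo^r$, let $\mu(y)=(y^S)_{|S|\le\ell}\in\zo^d$, where $d\le r^\ell+1$. Apply Lemma~\ref{lem:lattice} to $V=\{\mu(y):P(y)=0\}$. The homomorphism $v\mapsto\sum_Sv_Sa_S$ sends $\mu(y)$ to $Q(y)$, so it vanishes on $\Lambda_0$. Therefore
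\[
P(y)=0\iff\mu(y)\in\Lambda_0\iff\mu(y)\in\Lambda .
\]
Thus $P$ has degree $\ell$ over the finite group $A'=\Z^d/\Lambda$, and $\log|A'|=O(d^2\log(2d))$. The first case, applied to $A'$, gives size $\tO(n^\ell r^{4\ell}/\eps^2)$. The group $A'$ depends only on $P$ and $\ell$. By Fact~\ref{fact:hnf} it can be computed in time polynomial in the size of the truth table of $P$. Using the smaller of $A$ and $A'$ proves the theorem.
\end{proof}

\section{Classifying Boolean Predicates}\label{sec:class}

The deductions in this section follow~\cite{KPS24,KPS25}, with small shortcuts. Say that $P$ \emph{projects to} $\AND_b$ if substituting constants and literals in $Y_1,\dots,Y_b$ for its inputs yields $Y_1\wedge\dots\wedge Y_b$.

\begin{claim}\label{clm:and}
If $P$ projects to $\AND_b$, then some instances of $\CSP(P)$ need sparsifiers of size $\Omega_b(n^b)$.
\end{claim}

\begin{proof}
Take $b$ blocks of $N=\lfloor(n-2)/(2b)\rfloor$ variables. Give each variable a partner to stand for its negation, and add two variables to stand for the constants. For each of the $N^b$ ways to choose one variable per block, include the constraint that the projection prescribes for their AND. Fix one choice. Set its variables to $1$, the other block variables to $0$, and the partners and constants as intended. This assignment satisfies only the chosen constraint, so no constraint can be dropped.
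\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Let $Z\subseteq\{0,\dots,r\}$ be the set of Hamming weights on which $P$ vanishes. Suppose $P$ is periodic. If $Z$ is empty, one constraint suffices. Otherwise $P(y)=1$ exactly when $\sum_iy_i-c\ne0$ in $\Z_d$, for some $c$ and some $1\le d\le r+1$, and Theorem~\ref{thm:csp} applies.

By Claim~\ref{clm:and}, it remains to show that $P$ is periodic if it does not project to $\AND_2$. Suppose that $z,\,z+\alpha,\,z+\beta\in Z$ and $z+\alpha+\beta\in[0,r]$. Substitute $Y_1$ for $|\alpha|$ inputs, negated if $\alpha<0$, and $Y_2$ for $|\beta|$ inputs, negated if $\beta<0$. Set $z+\min(\alpha,0)+\min(\beta,0)$ further inputs to $1$, and the rest to $0$. This is possible because the least and the greatest of the four numbers lie in $[0,r]$. The input now has Hamming weight $z+\alpha Y_1+\beta Y_2$. As the resulting predicate is not $\AND_2$, we get $z+\alpha+\beta\in Z$.

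If $|Z|\le1$, then $P$ is periodic. Otherwise choose $c,c+d\in Z$ with $d>0$ minimal. By the closure property just proved, $Z$ is closed under adding $\pm d$ within $[0,r]$. No element of $Z$ lies strictly between $c$ and $c+d$, so $Z=(c+d\Z)\cap[0,r]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nontrivial}]
Let $P^{-1}(1)=\{z^{(1)},\dots,z^{(p)}\}$. The case $p=0$ is trivial. If $p=1$, then $P$ projects to $\AND_r$ and Claim~\ref{clm:and} applies. Let $p\ge2$. Over $\Z_2$, the indicator of $z^{(j)}$ is $f_j(y)=\prod_i(y_i+z^{(j)}_i+1)$. The polynomial $Q=(f_1+f_2,\dots,f_1+f_p)$ over $\Z_2^{p-1}$ is nonzero exactly on $P^{-1}(1)$. The monomial $y_1\cdots y_r$ cancels in every component, so Theorem~\ref{thm:csp} applies with $\ell=r-1$.
\end{proof}

\begin{thebibliography}{ADK{\etalchar}16}
\small

\bibitem[ADKKP16]{ADKKP16}
I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger and R.~Peng.
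On fully dynamic graph sparsifiers. In \emph{FOCS}, 2016.

\bibitem[BG25]{BG25}
J.~Brakensiek and V.~Guruswami.
Redundancy is all you need. In \emph{STOC}, 2025. arXiv:2411.03451.

\bibitem[BGP26]{BGP26}
J.~Brakensiek, V.~Guruswami and A.~Putterman.
Multiplicative error set system sparsification: A simpler proof via chain length contraction. In \emph{ICALP}, 2026.

\bibitem[BK96]{BK96}
A.~Bencz\'ur and D.~Karger.
Approximating $s$-$t$ minimum cuts in $\tO(n^2)$ time. In \emph{STOC}, 1996.

\bibitem[BKMT26]{BKMT26}
A.~Basu, P.~Kothari, R.~Meka and S.~Tudose.
Optimal sparsifiers for Abelian Cayley graphs. arXiv:2607.08261, 2026.

\bibitem[DKP22]{DKP22}
S.~Dughmi, Y.~H.~Kalayci and N.~Patel.
On sparsification of stochastic packing problems. arXiv:2211.07829, 2022.

\bibitem[Gra06]{Gra06}
M.~Grassl.
Searching for linear codes with large minimum distance. In \emph{Discovering Mathematics with Magma}. Springer, 2006.

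\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem[Kar00]{Kar00}
D.~Karger.
Minimum cuts in near-linear time. \emph{J. ACM} 47, 2000.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8, 1979.

\bibitem[KK15]{KK15}
D.~Kogan and R.~Krauthgamer.
Sketching cuts in graphs and hypergraphs. In \emph{ITCS}, 2015.

\bibitem[KPS24]{KPS24}
S.~Khanna, A.~Putterman and M.~Sudan.
Code sparsification and its applications. In \emph{SODA}, 2024.

\bibitem[KPS25]{KPS25}
S.~Khanna, A.~Putterman and M.~Sudan.
Efficient algorithms and new characterizations for CSP sparsification. In \emph{STOC}, 2025.

\bibitem[KPS26]{KPS26}
S.~Khanna, A.~Putterman and M.~Sudan.
A unified theory of sparsification. arXiv:2607.16126, 2026.

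\bibitem[KX16]{KX16}
I.~Koutis and S.~C.~Xu.
Simple parallel and distributed algorithms for spectral graph sparsification. \emph{ACM Trans. Parallel Comput.} 3, 2016.

\bibitem[LMW26]{LMW26}
S.~Lovett, R.~Meka and Y.~Wang.
Moonflowers and efficient code sparsification. arXiv:2605.08676, 2026.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica} 7, 1992.

\bibitem[Qua24]{Qua24}
K.~Quanrud.
Quotient sparsification for submodular functions. In \emph{SODA}, 2024.

\bibitem[RR26]{RR26}
V.~Reis and T.~Rothvoss.
Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\end{document}
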